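\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\divi}{div}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}

\title{A short proof that pluricanonical maps have bounded fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lacini and Wang that, in each dimension and for every $r\geqslant 2$, the $r$-th canonical maps of varieties of general type have birationally bounded fibers. Starting from the existence of a uniform birational pluricanonical map, it uses elementary projective geometry and a single application of Nadel vanishing. It needs no extension theorem, no finite generation and no cutting of log canonical centers.
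\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety $X$ of general type is determined birationally by its pluricanonical maps $\varphi_{rK_X}$. Indeed, by the work of Hacon--M$^{\text{c}}$Kernan, Takayama and Tsuji, there is a smallest integer $r_n$ such that $\varphi_{rK_X}$ is birational whenever $\dim X=n$ and $r\geqslant r_n$. For smaller $r$ one would like to know how much information the map can lose. The purpose of this paper is to give a simple proof of the following answer.

\begin{theorem}\label{main}
Fix $n\geqslant 1$. As $r\geqslant 2$ varies and $X$ ranges over the smooth projective $n$-folds of general type with $h^0(X,rK_X)>0$, the maps $\varphi_{rK_X}$ have birationally bounded fibers.
\end{theorem}

For surfaces the statement also holds with $r=1$, by Beauville \cite{beauville}, but for threefolds it does not, by Hacon \cite{hacon}. Lacini \cite[Theorems 1.1 and 1.2]{lacini} proved Theorem \ref{main} for threefolds with $r\geqslant 2$, for fourfolds with $r\geqslant 4$, and in general for $r\geqslant (n-2)r_{n-2}+2$. Wang \cite{wang} obtained all $n$ and all $r\geqslant 2$.

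Both proofs construct a fibration by log canonical centers and refine it repeatedly until its fibers have bounded volume. This involves tie breaking, inversion of adjunction and finite generation of the canonical ring. They then invoke a theorem which extends pluricanonical forms from two fibers at once. Lacini uses the one of Chen and Jiang \cite{chenjiang}. Wang uses the one of Chen and Liu \cite[Theorem 1.5]{chenliu}, which rests on adjunction for klt-trivial fibrations, a boundedness theorem of Birkar and the Hacon--M$^{\text{c}}$Kernan extension theorem. We use none of these tools. Beyond textbook material, our only input is the existence of $r_n$, on which the earlier proofs also depend.

Half a page of additional argument, not needed for Theorem \ref{main}, gives the companion result on large volumes.

\begin{theorem}\label{large}
For each $n\geqslant 2$ there is a constant $C_n$ such that, if $X$ is a smooth projective $n$-fold with $\vol(X)>C_n$, then $\varphi_{rK_X}$ is birational for all $r\geqslant r_{n-1}$.
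\end{theorem}

This is due to Chen and Liu \cite[Theorem 1.1]{chenliu}; one of its ingredients was repaired in \cite{wang}. It contains \cite[Theorem 1.3]{lacini}.

Here is the idea of the proof of Theorem \ref{main}. Suppose that $X$ is fibered by smooth varieties from a bounded family. It is enough to show that $|rK_X|$ distinguishes two fibers $F_1$ and $F_2$. We are given a nonzero section $s$ of $rK_X$, and we look for a section equal to $s$ on $F_1$ and to $0$ on $F_2$. Nadel vanishing provides one as soon as some divisor equivalent to a small multiple of $K_X$ is non-klt along both fibers and has $F_1$ as a \emph{connected} component of its non-klt locus. The scheme structure of that component is irrelevant, because $s$ is already defined on every thickening of $F_1$. This is why we never have to make a pair log canonical.

To obtain a connected component we only count multiplicities. Since the fibers are bounded, the multiplicity of such a divisor is nearly constant along each fiber. So it suffices to have a linear system which is very singular along a given fiber and contains no other nearby fiber in its base locus. How singular it must be depends on the bounded family, and the next statement allows for any such dependence.

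\begin{theorem}\label{fibration}
Let $n\geqslant 1$ and let $T:\mathbb{Z}_{>0}\to\mathbb{Z}_{>0}$ be any function. There is a constant $e(n,T)$ with the following property. For every $n$-dimensional projective variety $X\subseteq\PP^N$ there are positive integers $e\leqslant e(n,T)$ and $m$, a smooth dense open set $U\subseteq X$, and a smooth surjective morphism $f:U\to B$ with irreducible fibers, such that for every fiber $F$:
\begin{enumerate}
\item The closure $\overline{F}$ has degree at most $e$.
\item If $\dim B>0$, then $F$ is an irreducible component of the common zero locus in $U$ of the forms of degree $m$ whose restriction to $U$ has order at least $mT(e)$ along $F$.
\end{enumerate}
\end{theorem}

For example, embed $\PP^1\times\PP^1$ by $\OO(a,b)$ with $a\leqslant b$. If $b$ is small, one takes $B$ to be a point. If $a$ is small and $b$ is large, one takes the ruling by curves of degree $a$. If $a$ is large, one takes the identity.

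The proof of Theorem \ref{fibration} combines known ideas, all of which we prove in the form we need. Differentiating sections with respect to a moving point, and looking for a gap in the growth of their base loci, is the method of Ein, K\"uchle and Lazarsfeld \cite{ekl}. That a gap produces a fibration is the basis of Lacini's intrinsic tigers \cite[Section 3]{lacini}; see also \cite{hwangkeum}. The comparison of the degree with a product of successive minima is due to Ambro and Ito \cite{ambroito}, who build on work of Nakamaye. Rapidly growing thresholds are used in the same way in \cite{chenjiang} and \cite{wang}. Two things shorten our proof: the successive minima bound the degree of the fibers directly, so no refinement is needed, and the connected component argument replaces both tie breaking and the extension theorem.

\section{Preliminaries}

\subsection{Notation}

We work over $\CC$, and varieties are irreducible. We write $\ord_x g$ for the order of vanishing of a function or section $g$ at a smooth point $x$. The multiplicity of a nonempty linear system at a point, or along a subvariety, is the least multiplicity of its members. It is an upper semicontinuous function of the point.

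A collection of rational maps has \emph{birationally bounded fibers} if the general fiber of each of them is birational to a fiber of one fixed projective morphism of schemes of finite type. Fibers may be reducible, so for generically finite maps this means that the degree is bounded.

\subsection{Degrees and bounded families}

\begin{theorem}[\cite{haconmckernan,takayama,tsuji}]\label{hmt}
For each $n$ there is an integer $r_n$ such that $\varphi_{rK_X}$ is birational onto its image for every smooth projective $n$-fold $X$ of general type and every $r\geqslant r_n$.
\end{theorem}

We use two forms of B\'ezout's theorem \cite[Sections 12.3 and 12.4]{fulton}. When an effective cycle meets a hypersurface properly, the degree of the intersection is the product of the degrees, and its multiplicity at a point is at least the product of the multiplicities. Also, the degrees of the irreducible components of any linear section of a projective variety $W$ add up to at most $\deg W$.

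The next lemma is standard; compare \cite[Section 2]{chenliu}.

\begin{lemma}\label{models}
Given $n$ and $e$, there is a positive integer $C(n,e)$ with the following property. Let $\Bbbk\supseteq\CC$ be a field and let $W\subseteq\PP^N_\Bbbk$ be a geometrically integral projective variety of dimension $d\leqslant n$ and degree at most $e$. Then $W$ is birational over $\Bbbk$ to a smooth projective variety $F$ with a divisor $A$ such that $A$ and $A-K_F$ are very ample and $A^d\leqslant C(n,e)$.
\end{lemma}
\begin{proof}
After a general projection, $W$ is a hypersurface in $\PP^{d+1}_\Bbbk$. Geometrically integral hypersurfaces of degree at most $e$ are parametrized by a scheme of finite type over $\CC$. Resolve the hypersurface over a generic point of this scheme, choose $A$ on the resolution, and spread out. By Noetherian induction we get finitely many strata, each carrying a simultaneous resolution and a suitable divisor $A$. The $\Bbbk$-point defined by $W$ lies in one of them, and we pull back.
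\end{proof}

\subsection{Multiplier ideals}

Let $Y$ be a smooth projective $n$-fold. A \emph{$\QQ$-system} on $Y$ is a formal sum $\Delta=\sum c_i\Lambda_i$ of nonempty linear systems with rational coefficients $c_i\geqslant 0$. A single effective divisor counts as a linear system. The multiplicities and the $\QQ$-linear equivalence class of $\Delta$ are defined by linearity. Its multiplier ideal $\JJ(\Delta)$ is that of the $\QQ$-divisor obtained by replacing each $\Lambda_i$ with the average of sufficiently many general members \cite[Section 9.2]{lazarsfeld}. We write $\Nklt(\Delta)$ for the zero set of $\JJ(\Delta)$. We need three facts.
\begin{itemize}
\item[(J1)] If $\mult_y\Delta\geqslant n$, then $y\in\Nklt(\Delta)$. If $\mult_y\Delta<1$, then $y\notin\Nklt(\Delta)$ \cite[Propositions 9.3.2 and 9.5.13]{lazarsfeld}.
\item[(J2)] Suppose that $\mult_y\Delta<1$ and that $h$ is a nonzero germ at $y$ with $h^j$ in the base ideal of a linear system $\Lambda$, where $j\geqslant 1$. Then $h\in\JJ(\Delta+\theta\Lambda)_y$ for $0\leqslant\theta\leqslant 1/j$. Indeed, this ideal contains $\JJ(\Delta+\divi h)_y=h\cdot\JJ(\Delta)_y=(h)$.
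\item[(J3)] (Nadel vanishing.) If $P$ is an integral divisor and $P-K_Y-\Delta$ is ample, then $H^1(Y,\OO_Y(P)\otimes\JJ(\Delta))=0$ \cite[Theorem 9.4.8]{lazarsfeld}.
\end{itemize}

\begin{lemma}\label{glue}
Let $\Theta$ be a $\QQ$-system and $P$ an integral divisor with $P-K_Y-\Theta$ ample. Let $F\subseteq\Nklt(\Theta)$ be a closed subvariety and $\Omega$ an open neighborhood of $F$. Suppose that $t\in H^0(\Omega,P)$ lies in $\OO_Y(P)\otimes\JJ(\Theta)$ on $\Omega\setminus F$. Then some $\sigma\in H^0(Y,P)$ agrees with $t$ on $F$ and vanishes on $\Nklt(\Theta)\setminus F$.
\end{lemma}
\begin{proof}
The class of $t$ on $\Omega$ and the zero section on $Y\setminus F$ glue to a global section of $\OO_Y(P)\otimes\OO_Y/\JJ(\Theta)$. It lifts by (J3).
\end{proof}

\section{Fibrations from osculating spaces}

In this section we prove Theorem \ref{fibration}. Let $V$ be the degree $m$ part of the homogeneous coordinate ring of $X$, with $m$ so large that
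\begin{equation}\label{hilbert}
\dim V\geqslant \frac{m^n\deg X}{2\,n!}.
\end{equation}
Choose a smooth dense open set $U\subseteq X$ which lies in a standard affine chart and has \'etale coordinates $z_1,\dots,z_n$. We regard $V$ as a space of functions on $U$, with evaluation map $\iota:U\to V^*$. The $k$-th osculating space at $x$ is
\[
O_k(x)=\operatorname{span}\{\partial^\alpha\iota(x) : |\alpha|\leqslant k\}\subseteq V^*.
\]
Its annihilator is $\{g\in V:\ord_xg>k\}$. Put
\[
Z_k=\{(x,y)\in U\times U:\iota(y)\in O_k(x)\}.
\]
The fiber $Z_k(x)\subseteq U$ of the first projection is thus the common zero locus of the $g\in V$ with $\ord_xg>k$. It contains $x$ and grows with $k$.

For large $k$ we have $O_k(x)=V^*$ on a dense open set, so only finitely many $k$ matter. After shrinking $U$ we may therefore assume that, for all $k$:
\begin{itemize}
\item $\dim O_k(x)$ is independent of $x$, so that $Z_k$ is closed;
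\item every component of $Z_k$ which meets the diagonal contains it;
\item the local dimension $\nu(k)=\dim_xZ_k(x)$ is independent of $x$.
\end{itemize}
These conditions survive further shrinking. The function $\nu$ is nondecreasing, with $\nu(0)=0$ and $\nu(k)=n$ for large $k$. Define
\[
k_i=\min\{k:\nu(k)\geqslant i\},\qquad 0=k_0<k_1\leqslant\dots\leqslant k_n.
\]
Up to scaling and order, these are the analogues for $V$ of the successive minima of \cite{ambroito}. We begin with a form of the differentiation lemma of \cite{ekl}.

\begin{lemma}\label{differentiate}
Let $W$ be a component of $Z_k(x)$ through $x$. Then $\ord_yg\geqslant\ord_xg-k$ for all $y\in W$ and $g\in V$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a component of $Z_k$ containing $\{x\}\times W$. It contains the diagonal, so it dominates the second factor. Hence a general point of $\Gamma$ lies on a local holomorphic section $w\mapsto(\xi(w),w)$ of the second projection. Along this section
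\[
\iota(w)=\sum_{|\alpha|\leqslant k}c_\alpha(w)\,(\partial^\alpha\iota)(\xi(w))
\]
with holomorphic $c_\alpha$, since the spaces $O_k$ form a vector bundle. Differentiating up to $j$ times gives $O_j(w)\subseteq O_{k+j}(\xi(w))$. This inclusion is a closed condition on $U\times U$, so it holds on all of $\Gamma$. In particular $O_j(y)\subseteq O_{k+j}(x)$. Dually, $\ord_xg>k+j$ implies $\ord_yg>j$.
\end{proof}

The next estimate is a variant of the upper bound for the volume in \cite{ambroito}.

\begin{lemma}\label{box}
We have $\dim V\leqslant\prod_{i=1}^n(k_i+1)$.
\end{lemma}
\begin{proof}
Fix $x$, and let $W_i$ be a component of $Z_{k_i}(x)$ through $x$ of dimension at least $i$. Its tangent cone at $x$ has the same dimension, so we can successively choose linearly independent vectors $v_1,\dots,v_n$ with $v_i$ in the tangent cone of $W_i$. After an affine change of the coordinates, $x$ is the origin and the $v_i$ are the standard basis.

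Let $0\neq g\in V$ have order $a$ and initial form $g_a$ at $x$. If $|\alpha|<a-k_i$, then $\partial^\alpha g$ vanishes on $W_i$ by Lemma \ref{differentiate}. Now $\partial^\alpha g_a$ is either zero or the initial form of $\partial^\alpha g$, so it vanishes at $v_i$. This says that no monomial of $g_a$ has degree less than $a-k_i$ in the variables other than $z_i$. In other words, $g_a$ has degree at most $k_i$ in $z_i$. The initial forms of elements of $V$ span a space of dimension $\dim V$, and the bound follows by counting monomials.
\end{proof}

\begin{lemma}\label{gap}
Suppose that $0\leqslant d<n$ and $k_{d+1}>2k_d$. After shrinking $U$, there is a smooth surjective morphism $f:U\to B$ whose fiber through any point $x$ is a $d$-dimensional irreducible component $F_x$ of $Z_{k_d}(x)$.
\end{lemma}
\begin{proof}
Put $k=k_d$, so that $\nu(k)=\nu(2k)=d$. Take any $x\in U$ and a $d$-dimensional component $W$ of $Z_k(x)$ through $x$. It is also a component of $Z_{2k}(x)$. Let $y\in W$ lie on no other component of $Z_{2k}(x)$. Lemma \ref{differentiate} gives $Z_k(y)\subseteq Z_{2k}(x)$, and $\dim_yZ_k(y)=d$. Therefore
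\begin{equation}\label{unique}
W\text{ is the only component of $Z_k(y)$ through $y$.}
\end{equation}
As $x$ was arbitrary, such points $y$ are dense in $U$. Hence the geometric generic fiber of $Z_k\to U$ also has only one component through the diagonal point, and by uniqueness this component is defined over $\CC(U)$. After shrinking $U$, each $Z_k(x)$ thus has a unique component $F_x$ through $x$, and $x\mapsto[\overline{F_x}]$ is a morphism $f$ to the Hilbert scheme of $X$.

By \eqref{unique}, $f$ is constant on a dense subset of $F_x$, and so on $F_x$. Conversely, $f(y)=f(x)$ implies $y\in F_y=F_x$. Thus the fibers of $f$ are the $F_x$. A last shrinking makes $f$ smooth onto a smooth variety $B$.
\end{proof}

\begin{lemma}\label{degree}
In the situation of Lemma \ref{gap}, every fiber $F$ satisfies
\[
\deg\overline{F}\leqslant 2^{n+1}n!\left(\frac{k_d+1}{m}\right)^d.
\]
The same inequality holds for $d=n$ and $F=U$.
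\end{lemma}
\begin{proof}
Fix $x\in F$. We construct effective cycles $X_n=X,X_{n-1},\dots,X_d$ with $\dim X_i=i$, all of whose components contain $F$. Suppose that $X_i$ is given and $i>d$. Since $\dim_xZ_{k_i-1}(x)<i$, a general $g\in V$ with $\ord_xg\geqslant k_i$ vanishes identically on no component of $X_i$. By Lemma \ref{differentiate} it has order at least $k_i-k_d\geqslant(k_i+1)/2$ along $F$. Let $X_{i-1}$ be $X_i\cdot\divi g$ with the components not containing $F$ discarded.

By B\'ezout's theorem, $X_d$ has degree at most $m^{n-d}\deg X$ and contains $\overline F$ with multiplicity at least $\prod_{i>d}\frac{k_i+1}{2}$. Combining this with \eqref{hilbert} and Lemma \ref{box}, we get
\[
\deg\overline F\cdot\prod_{i>d}\frac{k_i+1}{2}\leqslant m^{n-d}\deg X\leqslant\frac{2\,n!}{m^d}\prod_{i=1}^n(k_i+1).
\]
Now cancel the factors with $i>d$, and use $k_i\leqslant k_d$ for the others.
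\end{proof}

\begin{proof}[Proof of Theorem \ref{fibration}]
Define integers depending only on $n$ and $T$ by
\[
t_0=1,\qquad e_i=2^{n+1}n!\,t_i^{\,i},\qquad t_{i+1}=2t_i+T(e_i),
\]
and put $e(n,T)=e_n$. Let $d\leqslant n$ be the largest index with $k_d<mt_d$; there is one because $k_0=0$. Set $e=e_d$.

If $d=n$, take $B$ to be a point. If $d<n$, then
\[
k_{d+1}\geqslant mt_{d+1}>2k_d+mT(e),
\]
and we take $f$ from Lemma \ref{gap}. In both cases Lemma \ref{degree} gives (1).

For (2), let $x\in F$. By Lemma \ref{differentiate}, every $g\in V$ with $\ord_xg\geqslant k_{d+1}$ has order at least $mT(e)$ along $F$. So the zero locus in (2) contains $F$ and is contained in $Z_{k_{d+1}-1}(x)$, which has dimension $d=\dim F$ at $x$.
\end{proof}

\section{Applications to pluricanonical maps}

\subsection{Boundedness of fibers}

Pluricanonical maps are birational invariants, so we are free to choose a convenient model.

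\begin{lemma}\label{good}
For each $n$ there is a constant $C_n$ with the following property. Every smooth projective $n$-fold $X$ of general type is birational to a smooth projective variety $Y$ for which there are a dense open set $Y^\circ\subseteq Y$, a smooth projective morphism $f:Y^\circ\to B$ with connected fibers, and integers $c\geqslant M\geqslant 1$, such that for every fiber $F$:
\begin{enumerate}
\item There is a divisor $A$ on $F$ with $A$ and $A-K_F$ very ample and $A^{\dim F}\leqslant C_n$.
\item For every linear system $\Lambda\subseteq|MK_Y|$ and every $y\in F$, we have $\mult_y\Lambda\leqslant\mult_F\Lambda+c$.
\item If $\dim B>0$, there is a linear system $\Lambda_F\subseteq|MK_Y|$ such that $\mult_F\Lambda_F\geqslant 4n^2c$, and $\mult_y\Lambda_F\leqslant c$ for all $y\notin F$ in a neighborhood of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{hmt}, the image of $\varphi_{r_nK_X}$ is birational to $X$. Apply Theorem \ref{fibration} to this image with $T(e)=4n^2r_nC(n,e)$. We obtain $e$, $m$ and $f:U\to B$, with fibers of dimension $d$, say. Put
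\[
M=mr_n,\qquad c=MC(n,e),\qquad C_n=\max_{e'\leqslant e(n,T)}C(n,e').
\]
Apply Lemma \ref{models} to the closure of the generic fiber of $f$ and spread out. After shrinking $B$ we get a smooth projective morphism $Y^\circ\to B$ satisfying (1), with $Y^\circ$ birational to $U$ over $B$. Let $Y$ be a smooth projective compactification of $Y^\circ$. Shrinking $U$ and replacing $B$ by $f(U)$, we may identify $U$ with an open subset of $Y^\circ$ on which $|r_nK_Y|$ has no base points.

To prove (2), let $g$ be a nonzero section of $MK_Y$, of order $a$ along $F$. The conormal bundle of $F$ is trivial, so $\OO_Y(MK_Y)\otimes\mathcal I_F^a/\mathcal I_F^{a+1}$ is a direct sum of copies of $\OO_F(MK_F)$. The components of the image of $g$ are its Taylor coefficients of degree $a$ with respect to local coordinates on $B$. One of them is a nonzero section $g'$ of $MK_F$, and $\ord_yg\leqslant a+\ord_yg'$. If $d=0$, then $\ord_yg'=0$. Otherwise
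\[
\ord_yg'\leqslant MK_F\cdot A^{d-1}\leqslant MA^d\leqslant c.
\]

To prove (3), let $\Lambda_F\subseteq|MK_Y|$ be given by the forms in Theorem \ref{fibration}(2). Its multiplicity along $F$ is at least $mT(e)=4n^2c$. On some open set $U'\subseteq U$ meeting $F$, its base locus is exactly $F\cap U'$. Hence no fiber other than $F$ over the open set $f(U')$ lies in the base locus. By (2), $\mult_y\Lambda_F\leqslant c$ at every point of those fibers.
\end{proof}

From now on we work on such a model $Y$. Write $K_Y\sim_\QQ L+E$ with $L$ ample and $E$ effective, and fix a rational number $0<\delta\leqslant 1/3$ such that $\mult_y\delta E<1/3$ for all $y\in Y$.

\begin{proposition}\label{separate}
Let $r\geqslant 2$ and $0\neq s\in H^0(Y,rK_Y)$. If two points of $Y^\circ\setminus\{s=0\}$ lie in different fibers $F_1$ and $F_2$ of $f$, then they have different images under $\varphi_{rK_Y}$.
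\end{proposition}
\begin{proof}
Write $\Lambda_i=\Lambda_{F_i}$. By symmetry we may assume that
\[
a:=\mult_{F_2}\Lambda_1\geqslant\mult_{F_1}\Lambda_2.
\]
Consider the $\QQ$-system
\[
\Delta=\frac{1}{3c}\Lambda_1+\frac{1}{3(a+c)}\Lambda_2\sim_\QQ\lambda K_Y,\qquad\lambda\leqslant\frac23.
\]
We have $\mult_{F_1}\Delta\geqslant 4n^2/3\geqslant n$. Writing $u=(a+c)/c$, we also have
\[
\mult_{F_2}\Delta\geqslant\frac13\left(u-1+\frac{4n^2}{u}\right)\geqslant\frac{4n-1}{3}\geqslant n.
\]
So both fibers lie in $\Nklt(\Delta)$ by (J1).

By Lemma \ref{good}(2), $\mult_y\Lambda_2\leqslant a+c$ on $F_1$, and hence in a neighborhood of $F_1$. Together with Lemma \ref{good}(3), this gives an open set $\Omega\supseteq F_1$ such that
\[
\mult_y(\Delta+\delta E)<\tfrac13+\tfrac13+\tfrac13=1\qquad\text{for } y\in\Omega\setminus F_1.
\]
Now put
\[
\Theta=\Delta+\delta E+\theta\divi s,\qquad\theta=\frac{r-1-\lambda-\delta}{r}.
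\]
Since $r\geqslant 2$, we have $0\leqslant\theta<1$. The class $rK_Y-K_Y-\Theta\sim_\QQ\delta L$ is ample, and by (J2) the section $s$ lies in $\JJ(\Theta)$ on $\Omega\setminus F_1$. Lemma \ref{glue} gives $\sigma\in H^0(Y,rK_Y)$ equal to $s$ on $F_1$ and to $0$ on $F_2$. The function $\sigma/s$ takes the values $1$ and $0$ at the two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{hmt} we may assume that $r<r_n$. Choose $0\neq s\in H^0(Y,rK_Y)$ and a general point $x\in Y^\circ\setminus\{s=0\}$. Let $G$ be the fiber through $x$ of the restriction of $\varphi_{rK_Y}$ to this open set. It is reduced, equidimensional, and birational to the general fiber of $\varphi_{rK_X}$.

By Proposition \ref{separate}, $G$ lies in a single fiber $F$ of $f$; this is trivially true if $B$ is a point. Thus $G$ is an open subset of the common zero locus $\Sigma\subseteq F$ of the sections of $rK_Y$ which vanish at $x$. Since $K_Y|_F\sim K_F$ and $r(A-K_F)$ is base point free, $\Sigma$ is an intersection of members of $|rA|$. It is therefore a linear section of $F$ in the embedding given by $|rA|$. The closure $\overline G$ is a union of components of $\Sigma$, so
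\[
\deg\overline G\leqslant(rA)^{\dim F}\leqslant r_n^{\,n}\,C_n.
\]
A general projection maps $\overline G$ birationally onto a reduced cycle of the same degree in $\PP^{n+1}$. Such cycles are parametrized by finitely many Chow varieties.
\end{proof}

\subsection{Varieties of large volume}

For Theorem \ref{large} we must also extend forms from one fiber. We do so by running Siu's induction \cite{siu}, in the form given by P\u{a}un \cite{paun}, with Lemma \ref{glue} as the inductive step.

\begin{proposition}\label{extend}
If $\dim B>0$ and $r\geqslant 2$, then $H^0(Y,rK_Y)\to H^0(F,rK_F)$ is surjective for a general fiber $F$ of $f$.
\end{proposition}
\begin{proof}
We may assume that $B$ is affine. For a divisor $P$ on $Y$, say that a section in $H^0(Y^\circ,P)$ \emph{lifts} if its restriction to a general fiber extends to $Y$. By generic base change, such a section is an $\OO_B$-linear combination of global sections over a dense open subset of $B$, and so lies in the base ideal of $|P|$ there. Also by generic base change, it suffices to show that every nonzero $t$ in the finitely generated $\OO(B)$-module $H^0(Y^\circ,rK_Y)$ lifts.

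For a fiber $F$, put $\Delta_F=\frac1{2c}\Lambda_F\sim_\QQ\lambda K_Y$, where $\lambda=M/2c\leqslant 1/2$. Then $F\subseteq\Nklt(\Delta_F)$, and $\mult_y\Delta_F\leqslant 1/2$ for $y\notin F$ near $F$. Choose an ample divisor $H$ such that $P_p:=H+pK_Y$ is base point free for $0\leqslant p<r$.

We claim that for each $p\geqslant 1$ the base ideal of $|P_p|$ contains $t^{\lfloor p/r\rfloor}$ over a dense open subset of $B$. This is clear for $p=1$. Assume it for $p$, and write $p+1=jr+i$ with $0\leqslant i<r$. For general $F$ put
\[
\Theta=\Delta_F+\left(1-\frac{\lambda}{p}\right)|P_p|.
\]
Then $P_{p+1}-K_Y-\Theta\sim_\QQ\frac{\lambda}{p}H$ is ample. Since $j\geqslant\lfloor p/r\rfloor$, (J2) shows that $t^j$ lies in $\JJ(\Theta)$ at all $y\notin F$ near $F$. By Lemma \ref{glue}, $t^jv$ lifts for every $v\in H^0(Y,P_i)$. These $v$ have no common zero, so the claim holds for $p+1$.

Finally, put $\theta=(r-1-\lambda-\delta)/r\in(0,1)$ and fix $j$ so large that $\delta L-\frac{\theta}{j}H$ is ample. This is the class of $rK_Y-K_Y-\Theta$ for
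\[
\Theta=\Delta_F+\delta E+\frac{\theta}{j}|P_{jr}|.
\]
For general $F$, the claim and (J2) show that $t$ lies in $\JJ(\Theta)$ at all $y\notin F$ near $F$. So $t$ lifts by Lemma \ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Take $C_n$ from Lemma \ref{good}. If $B$ were a point, we would have $\vol(X)\leqslant A^n\leqslant C_n$. Hence the general fiber $F$ is a point or a variety of general type of dimension at most $n-1$. Products with curves show that $3=r_1\leqslant r_2\leqslant\cdots$. So for $r\geqslant r_{n-1}$ we have $r\geqslant 2$, and $\varphi_{rK_F}$ is birational. By Proposition \ref{extend}, $h^0(Y,rK_Y)>0$ and $\varphi_{rK_Y}$ is birational on $F$. By Proposition \ref{separate} it also separates distinct fibers on a dense open set. It is therefore birational.
\end{proof}

\begin{thebibliography}{EKL95}

\bibitem[AI20]{ambroito}
F.~Ambro and A.~Ito, \emph{Successive minima of line bundles}, Adv. Math. \textbf{365} (2020); arXiv:1901.09341.

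\bibitem[Bea79]{beauville}
A.~Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. \textbf{55} (1979), 121--140.

\bibitem[CJ17]{chenjiang}
M.~Chen and Z.~Jiang, \emph{A reduction of canonical stability index of 4 and 5 dimensional projective varieties with large volume}, Ann. Inst. Fourier \textbf{67} (2017), 2043--2082.

\bibitem[CL23]{chenliu}
M.~Chen and H.~Liu, \emph{A lifting principle for canonical stability indices of varieties of general type}, arXiv:2310.00651.

\bibitem[EKL95]{ekl}
L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Hac04]{hacon}
C.~D.~Hacon, \emph{On the degree of the canonical maps of 3-folds}, Proc. Japan Acad. Ser. A \textbf{80} (2004), 166--167.

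\bibitem[HM06]{haconmckernan}
C.~D.~Hacon and J.~M$^{\text{c}}$Kernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006), 1--25.

\bibitem[HK03]{hwangkeum}
J.-M.~Hwang and J.~Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. \textbf{325} (2003), 287--297.

\bibitem[Lac20]{lacini}
J.~Lacini, \emph{Boundedness of fibers for pluricanonical maps of varieties of general type}, arXiv:2006.05625.

\bibitem[Laz04]{lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Pau07]{paun}
M.~P\u{a}un, \emph{Siu's invariance of plurigenera: a one-tower proof}, J. Differential Geom. \textbf{76} (2007), 485--493.

\bibitem[Siu98]{siu}
Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[Tak06]{takayama}
S.~Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent. Math. \textbf{165} (2006), 551--587.

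\bibitem[Tsu06]{tsuji}
H.~Tsuji, \emph{Pluricanonical systems of projective varieties of general type I}, Osaka J. Math. \textbf{43} (2006), 967--995.

\bibitem[Wan25]{wang}
P.~Wang, \emph{On pluricanonical boundedness of varieties of general type}, arXiv:2508.21459.

\end{thebibliography}

\end{document}
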